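\documentclass[english]{amsart}

\usepackage{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\PN}{{\mathbb P}}
\newcommand{\KZ}{{\mathbb Z}}
\newcommand{\KQ}{{\mathbb Q}}
\newcommand{\KR}{{\mathbb R}}
\newcommand{\KC}{{\mathbb C}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\sU}{\mathcal U}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Smoothings of terminal Fano threefolds and their Picard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A {\em smoothing} of a complex projective variety $X$ is a flat and
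projective family
  \[\pi: \X \lra \Delta\]
over the unit disc, with central fiber $\X_0 = X$ and all other fibers
smooth. The complex space $\X$ may be singular. Suppose $X$ is a threefold
with terminal Gorenstein singularities which is (almost) Fano, meaning that
$-K_X$ is ample (big and nef). Smoothings exist if $X$ is Fano (\cite{Nam})
or $\KQ$--factorial (\cite{Mi}). Jahnke and Radloff (\cite{JR}) proved that
in any smoothing of such an $X$
  \[\Pic(X) \simeq \Pic(\X) \simeq \Pic(\X_t).\]
The main point is to extend every class in $H^2(\X_t, \KZ)$ to $\X$.

We know of two earlier proofs (for families of nodal Fano varieties see also
\cite{KuSh}, Proposition~A.7):
\begin{enumerate}
 \item The original one. It uses finiteness of the monodromy, semistable
   reduction, the Local Invariant Cycle Theorem and Grothendieck's
   factoriality theorem. A further step leads from $\KQ$ to $\KZ$.
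 \item The one by vanishing cycles, sketched in Kaloghiros' thesis
   (\cite{Ka}, Lemma~2.17). It is the simpler of the two and the closest to
   ours. One identifies the pieces of $\X_t$ near the singular points with
   Milnor fibers, and shows that collapsing them gives $X$. The decisive
   input is that these fibers are $2$--connected (\cite{Mil}, \S 6, and
   \cite{Ha}). Milnor derives this from the Curve Selection Lemma, his
   fibration theorem, Morse theory and Alexander duality.
\end{enumerate}

We give a direct proof which needs neither factoriality nor any of Milnor's
theory. Remove $\X_t$ from the family over the closed disc of radius $|t|$.
The rest falls into three pieces: hypersurfaces in a Stein fivefold,
hypersurfaces in a Stein fourfold times a line, and a product with a half
line. None of them has compactly supported cohomology in degree $\le 3$, and
the theorem follows at once over $\KZ$. Apart from standard properties of
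cohomology, the only topological tools are Ehresmann's theorem and the
Andreotti--Frankel theorem, both applied to manifolds. Proof (2) needs them
too, the latter in the form of the underlying Morse index estimate. The
fibration theorem, the connectivity theorem, the conic structure of $X$ and
the collapsing map all drop out.

The passage from $\Pic$ to $H^2$ is the one in \cite{JR} and \cite{Ga}.
Cutting out balls around the singular points is standard in
Picard--Lefschetz theory. The use of compact supports is modelled on the
proof of the Lefschetz hyperplane theorem in \cite{AF}. Half planes and
vanishing on Stein manifolds are also familiar from the theory of vanishing
cycles and perverse sheaves (\cite{KS}, \S 8.6 and \S 10.3), which we do not
use. Our contribution is the decomposition into three pieces. We end with
two examples showing where it fails for canonical singularities.

\section{Terminal Singularities}

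In this section $X$ is an (almost) Fano threefold with terminal Gorenstein
singularities and $\pi: \X \to \Delta$ is any smoothing. For $Z \subset \X$
and $A \subset \Delta$ write $Z_A = Z \cap \pi^{-1}(A)$.

Recall Ehresmann's theorem (see \cite{La}, \S 3): a proper submersion of
manifolds is a differentiable fiber bundle. The source may have a boundary,
provided the restriction to the boundary is a submersion as well.

\begin{proposition} \label{cut}
  There are a disc $\Delta' \subset \Delta$ centered at $0$ and an open set
  $\sU \subset \X_{\Delta'}$ such that
  \begin{enumerate}
    \item $\sU$ is a finite disjoint union of hypersurfaces
      $\{F(z,t) = 0\} \subset B \times \Delta'$, where $B \subset \KC^4$ is
      a ball, $F$ is holomorphic and $\pi(z,t) = t$;
    \item $\sU$ is a fiber bundle over $\Delta' \setminus \{0\}$;
    \item $\Y = \X_{\Delta'} \setminus \sU$ is a fiber bundle over all of
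      $\Delta'$.
  \end{enumerate}
\end{proposition}

\begin{proof}
By Reid's theorem (\cite{KoMo}, Corollary~5.38), $X$ has finitely many
singular points, and near each of them it is a hypersurface in $\KC^4$. Away
from these points $\pi$ is flat with smooth fibers, hence a submersion of
manifolds.

At a singular point $P$, lift the four coordinates $z = (z_1, \dots, z_4)$
from $X$ to $\X$. Together with $t = \pi$ they generate the maximal ideal,
so $\sO_{\X,P} = \KC\{z,t\}/J$. By flatness $J/tJ$ is the ideal of $X$ in
$\KC\{z\}$. This is principal, so $J = (F)$ by Nakayama's Lemma. The
singular points therefore have disjoint open neighborhoods in $\X$ of the
form
  \[\{(z,t) \mid |z| < R, \; t \in \Delta', \; F(z,t) = 0\}.\]
In each of them use Sard's theorem to choose $0 < r < R$ such that $X$ is
transversal to the sphere $|z| = r$. The subset $|z| \le r$ is proper over
$\Delta'$, and transversality is an open condition. After shrinking
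$\Delta'$, all fibers are thus transversal to this sphere. Then $|z| = r$
defines a smooth real hypersurface in $\X_{\Delta'}$ on which $\pi$ is a
submersion.

Let $\sU$ be the union of the subsets $|z| < r$. This gives (1). Ehresmann's
theorem, applied to the closure of $\sU$ over $\Delta' \setminus \{0\}$ and
to $\Y$ over $\Delta'$, gives (2) and (3).
\end{proof}

Unless a sheaf is indicated, cohomology is that of the constant sheaf $\KZ$
(see \cite{Iv} for the formal properties). For a locally compact space $Z$
and a closed subset $A$ we have the long exact sequence
\begin{equation} \label{les}
  H^i_c(Z \setminus A) \lra H^i_c(Z) \lra H^i_c(A) \lra
  H^{i+1}_c(Z \setminus A),
\end{equation}
and for all $i$ the K\"unneth formula gives
\begin{equation} \label{prod}
  H^i_c(Z \times \KR) \simeq H^{i-1}_c(Z) \quad \mbox{and} \quad
  H^i_c(Z \times [0,\infty)) = 0.
\end{equation}
The Andreotti--Frankel theorem (\cite{AF}) states that a Stein manifold $W$
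of dimension $m$ has $H_k(W, \KZ) = 0$ for $k > m$. By Poincar\'e duality,
\begin{equation} \label{stein}
  H^i_c(W) = 0 \quad \mbox{for } i < m.
\end{equation}
We need the following well known consequence, in which $V$ may be singular.

\begin{lemma} \label{hyp}
  Let $V$ be the zero set of a holomorphic function $F$ on a Stein manifold
  $W$ of dimension $m$. Then $H^i_c(V) = 0$ for $i \le m-2$.
\end{lemma}

\begin{proof}
The complement $W \setminus V$ is Stein, being isomorphic to the closed
submanifold $\{uF = 1\}$ of $W \times \KC$. By (\ref{stein}), both ends of
the exact sequence
$H^i_c(W) \to H^i_c(V) \to H^{i+1}_c(W \setminus V)$ vanish.
\end{proof}

Next we translate line bundles into cohomology. Let $i > 0$. Since $X$ is
terminal and $-K_X$ is big and nef, $H^i(X, \sO_X) = 0$ by
Kawamata--Viehweg vanishing (\cite{KMM}, 1-2-5 and 1-2-6). Then
$H^i(\X_t, \sO_{\X_t}) = 0$ for small $t$ by semicontinuity, and for all $t$
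because Hodge numbers are constant in a smooth projective family (\cite{V},
Proposition~9.20). Grauert's theorem gives $R^i\pi_*\sO_{\X} = 0$, and so
$H^i(\X, \sO_{\X}) = 0$, the disc being Stein. By the exponential sequence,
the first Chern class defines isomorphisms
\begin{equation} \label{exp}
  \Pic(\X) \simeq H^2(\X) \quad \mbox{and} \quad
  \Pic(\X_t) \simeq H^2(\X_t) \quad \mbox{for all } t \in \Delta,
\end{equation}
compatible with restriction.

\begin{theorem}[Jahnke--Radloff] \label{pic}
  The restriction $\Pic(\X) \to \Pic(\X_t)$ is an isomorphism for every
  $t \in \Delta$, including $t = 0$. In particular,
   \[\Pic(X) \simeq \Pic(\X) \simeq \Pic(\X_t).\]
\end{theorem}

\begin{proof}
By (\ref{exp}) we must show that $H^2(\X) \to H^2(\X_t)$ is bijective.

Let $D$ be an open disc around $0$ of radius $0 < \epsilon < 1$. As $\pi$ is
a fiber bundle over $\Delta \setminus \{0\}$, we have
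$\X \setminus \X_D \simeq \X_{\partial D} \times [\epsilon, 1)$. Restriction
therefore gives
\begin{equation} \label{shrink}
  H^2(\X) \simeq H^2(\X_{\overline{D}}).
\end{equation}
The compact sets $\X_{\overline{D}}$ form a neighborhood basis of $X$, so
$H^2(X) = \varinjlim H^2(\X_{\overline{D}})$ as $\epsilon \to 0$. This
settles the case $t = 0$.

\vspace{0.2cm}

Now let $t \not= 0$, and take $\Delta'$, $\sU$ and $\Y$ from
Proposition~\ref{cut}. The family is topologically trivial along any path in
$\Delta \setminus \{0\}$, so we may assume $t \in \Delta'$. Choose $D$ of
radius $|t|$ and put
  \[I = \partial D \setminus \{t\} \simeq \KR \quad \mbox{and} \quad
    E = D \cup I \simeq \KR \times [0, \infty).\]
The open subsets $\sU_D \subset \sU_E \subset \X_E$ cut $\X_E$ into three
pieces:
  \[\X_{\overline{D}} \setminus \X_t = \X_E =
    \sU_D \sqcup \sU_I \sqcup \Y_E.\]
For $i \le 3$ we find:
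\begin{enumerate}
  \item[(a)] $H^i_c(\sU_D) = 0$, by Lemma~\ref{hyp} for the Stein fivefolds
    $B \times D$.
  \item[(b)] $H^i_c(\sU_I) = 0$. Indeed, $\sU_I \simeq \sU_s \times \KR$ for
    $s \in I$ by Proposition~\ref{cut}~(2). By (\ref{prod}) the group is
    $H^{i-1}_c(\sU_s)$, and this vanishes by Lemma~\ref{hyp} for the Stein
    fourfolds $B$.
  \item[(c)] $H^i_c(\Y_E) = 0$ by (\ref{prod}), since
    $\Y_E \simeq \Y_0 \times \KR \times [0, \infty)$ by
    Proposition~\ref{cut}~(3).
\end{enumerate}
Two applications of (\ref{les}) give first $H^i_c(\sU_E) = 0$ and then
$H^i_c(\X_E) = 0$ for $i \le 3$. For the compact pair
$\X_t \subset \X_{\overline{D}}$, sequence (\ref{les}) now reads
  \[0 = H^2_c(\X_E) \lra H^2(\X_{\overline{D}}) \lra H^2(\X_t) \lra
    H^3_c(\X_E) = 0.\]
Together with (\ref{shrink}) this proves the theorem.
\end{proof}

The positivity of $-K_X$ entered only through (\ref{exp}). For a smoothing
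of any $n$--fold with isolated hypersurface singularities, the same three
pieces give $H^i_c(\X_E) = 0$ for $i \le n$. We recover the classical fact
that $H^i(X) \simeq H^i(\X) \to H^i(\X_t)$ is bijective for $i < n$ and
injective for $i = n$.

\section{Canonical Singularities}

The two degenerations below are taken from \cite{JR}, \S 2, and are not
needed for the proof. In both, $X$ is Fano with one canonical Gorenstein
point and the Picard number jumps. We form $\sU$ and $\Y$ as before, using a
ball around that point. Step (c) remains valid. The first example violates
(b), the second (a).

\begin{example}
Let $\X \subset \PN_3 \times \Delta$ be the family of quadric surfaces
$z_1^2 + z_2^2 + z_3^2 = tz_0^2$. In the chart $z_0 = 1$, the piece $\sU_D$
is a star shaped domain in $\KC^3$, so $H^i_c(\sU_D) = 0$ for $i < 6$. But
$\sU_s$ is diffeomorphic to the tangent bundle of $S^2$. Hence
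  \[H^3_c(\X_E) \simeq H^3_c(\sU_I) \simeq H^2_c(\sU_s) \simeq \KZ.\]
This matches the jump of the Picard number from one on the cone to two on
$\PN_1 \times \PN_1$.
\end{example}

\begin{example}
Let $C \subset \PN_8$ be the cone with vertex $[1:0:\dots:0]$ over the Segre
embedding of $\PN_1 \times \PN_1 \times \PN_1$. For a general linear form
$\ell$ put
  \[\X = \{\ell(z_1, \dots, z_8) = tz_0\} \subset C \times \Delta.\]
The central fiber is the cone over a sextic del Pezzo surface and has Picard
number one. All other fibers are isomorphic to
$\PN_1 \times \PN_1 \times \PN_1$. Each $\sU_s$, $s \not= 0$, is still a
smooth Stein threefold, so (b) holds by (\ref{stein}). As
$H^2(\X) \to H^2(\X_t)$ is not surjective, we must have
$H^3_c(\sU_D) \not= 0$. For threefolds with isolated singularities, (a) is
thus the one step where the hypersurface condition matters.
\end{example}

\end{document}
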